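\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bS}{\mathbb S}

\begin{document}

\title[Multiplicities in plethysms]{The order of magnitude of multiplicities\\ in plethysms of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant factor, the logarithm of the largest
multiplicity in every plethysm of two Schur functions, and we classify the
families of plethysms with bounded multiplicities. We also prove the
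monotonicity conjecture of Bessenrodt, Bowman and Paget.
\end{abstract}

\maketitle

\section{Introduction}

Two Schur functions can be combined by the outer product, by the Kronecker
product, or by plethysm. In each case the result is a sum of Schur functions,
and in each case it is known when this sum is multiplicity-free
\cite{Ste,BB,BBP}. For $\nu\vdash n$ and $\mu\vdash m$ we write
\[
p(\nu,\mu,\la)=\langle s_\nu\circ s_\mu\mid s_\la\rangle,\qquad
p(\nu,\mu)=\max_\la p(\nu,\mu,\la).
\]
Bessenrodt, Bowman and Paget \cite[Theorem 1.1]{BBP} proved that
$p(\nu,\mu)\ge2$ unless one of the partitions is $(1)$; or $n=2$ and $\mu$ is a
hook or within one box of a rectangle; or $m=2$ and $\nu$ is linear; or the pair
lies on an explicit finite list. Turek \cite{Tur} has built on this to study
multiplicity-free induced characters of symmetric groups, and Liebeck, Seitz and
Testerman \cite{LST} have treated the analogous problem in a fixed number of
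variables.

These results do not say how large $p(\nu,\mu)$ is once it exceeds $1$. The
largest Littlewood--Richardson and Kronecker coefficients of a given degree are
studied in \cite{PPY,PS}, upper bounds in terms of the Durfee size are given in
\cite{PP2}, and questions of this kind for plethysm are raised in
\cite[Section 6]{Pan}. Asymptotic results on plethysm are available when $\nu$
is fixed and $\mu=(m)$ grows \cite{FZ,KM,Kup}. In this article we find the order
of magnitude of $\log p(\nu,\mu)$ for all pairs of partitions at once.

The answer for $n=2$ needs some notation. Let $\mu$ have Durfee size $d$, put
$d_0=\lceil d/2\rceil$, and let $R$ be the rectangle with $\mu_{d_0}$ columns
and $\mu^T_{d_0}$ rows. The boxes of $\mu$ to the right of $R$ form a partition
$\alpha$, and those below $R$ form a partition $\gamma$. The boxes of $R$ missing
from $\mu$ form, after a half-turn, a partition $\beta$. We call
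$\alpha,\beta,\gamma$ the {\sf defects} of $\mu$ and put
$\delta=|\alpha|+|\beta|+|\gamma|$. We let $\mu^+$ consist of those of the first
$2d$ parts of $\mu$ which are at least $d/2$. For any partition $\ka$, we let
$f^\ka$ be the number of standard $\ka$-tableaux, and we set
\[
E(\ka)=\sum_{1\le i<j\le\ell(\ka)}
\log\Big(1+\frac{\min\{\ka_i-\ka_j,\ka_j\}}{j-i}\Big).
\]

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that
\[
c\,\Psi-C\;\le\;\log p(\nu,\mu)\;\le\;C\,\Psi
\]
for all $\nu\vdash n\ge2$ and $\mu\vdash m\ge2$, where $\Psi$ is given as follows.
\begin{itemize}
\item[$(i)$] If $n,m\ge3$, then
$\displaystyle\Psi=n\sum_{i=1}^d\log\bigg[\binom{\mu_i+ni}{ni}\binom{\mu_i^T+ni}{ni}\bigg]$.
\item[$(ii)$] If $m=2$, then $\Psi=\log f^\nu$.
\item[$(iii)$] If $n=2<m$ and $8\delta\le d$, then
\[
\Psi=\delta+\log(f^\alpha f^\beta f^\gamma)+\min\{|\alpha|+|\gamma|,|\beta|\}\log(d/\delta),
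\]
which is read as $0$ when $\delta=0$.
\item[$(iv)$] If $n=2<m$ and $8\delta>d$, then $\Psi=d+E(\mu^+)+E((\mu^T)^+)$.
\end{itemize}
\end{thm}

If $p(\nu,\mu)\ge2$ then the additive constant can be absorbed. So $\log
p(\nu,\mu)$ and $\Psi$ agree up to an absolute factor for \emph{every} pair off
the list of \cite{BBP}. In case $(i)$ the answer depends on $\nu$ only through
its size. It has order $n\log\binom{m+n}{n}$ when $\mu$ is linear, which is the
least possible, and order $mn\log n$ when $\mu$ is a square. We have not
optimised the constants, and the theorem does not reprove the finite list of
exceptions in \cite{BBP}. It does give the following extension of that
classification from multiplicity one to bounded multiplicity.

\begin{cor}\label{bounded}
The function $p(\nu,\mu)$ is bounded on a set of pairs if and only if there is a
$K$ such that every pair in the set satisfies one of the following:
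\begin{itemize}
\item[$(i)$] $\nu=(1)$ or $\mu=(1)$;
\item[$(ii)$] $\nu\vdash2$, and $\mu$ is obtained from a rectangle by adding at
most $K$ boxes, or from a rectangle by removing at most $K$ boxes, or from a
union of diagrams $[(a^k)]\cup[(l^b)]$ with $k,l\le K$ by adding at most $K$ boxes;
\item[$(iii)$] $\mu\vdash2$ and $\nu$ is linear;
\item[$(iv)$] $|\nu|+|\mu|\le K$.
\end{itemize}
\end{cor}

One may not both add and remove boxes in $(ii)$. For $\nu\vdash2$ the
multiplicities are bounded along $\mu=(a+1,a^{a-1},1)$, but grow polynomially
along $\mu=(a+1,a^{a-2},a-1)$.

The upper bounds for $m\ge3$ are proved in Section~\ref{sec:upper}, and the case
$m=2$ is settled in Section~\ref{sec:two}. The remaining lower bounds occupy
Sections~\ref{sec:square} and~\ref{sec:end}. As in \cite{BBP}, we delete rows and
columns of $\mu$ until we reach a shape that we can handle. The difference is
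that the shape we reach must retain a fixed proportion of $\Psi$, so it is not
drawn from a finite list, and it may involve many scales. On such shapes we
compare a weighted dimension of the product with that of all its possible
constituents. Unweighted comparisons of this kind are used in \cite{PPY}.

Finally, the case $m=2$ calls for the following inequality, which was conjectured
in \cite[Conjecture 1.2]{BBP}.

\begin{thm}\label{conj}
For all non-empty partitions $\nu$ and $\la$, we have that
\[
\langle s_\nu\circ s_{(2)}\mid s_\la\rangle\le
\langle s_{\nu\sqcup(1)}\circ s_{(2)}\mid s_{(\la+(1))\sqcup(1)}\rangle .
\]
\end{thm}

Law and Okitani \cite{LO} proved that the resulting sequences are eventually
constant. Paget and Wildon \cite{PW} generalised this stability, recorded the
inequality as open, and placed it in a wider conjecture. We prove a version for
an arbitrary inner partition in Theorem~\ref{super}.

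\section{Partitions, symmetric functions and monotonicity in plethysm}

\subsection{Partitions and minors}
We follow the notation of \cite{BBP}, except that outer products are written by
juxtaposition. Thus $\la^T$ is the conjugate of $\la$, and $\la+\mu$ and
$\la\sqcup\mu$ are the sum and the union. The letters $c,C$ denote positive
absolute constants which may change from line to line, and $X\ll Y$ means
$X\le CY$.

A {\sf minor} of $\mu$ is a partition obtained by deleting rows and columns. We
write $\mu^-$ for the minor obtained by deleting the first column. By deleting
the last row, or one column if there is only one row, we see that
\begin{equation}\label{half}
\text{every partition of $N\ge2$ has a proper minor of size at least $N/2$.}
\end{equation}
We put $H(a,b)=a\log(1+b/a)+b\log(1+a/b)$ and $H(0,b)=0$. This function is
increasing and subadditive in each variable. For positive integers $a,b$ we have
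\begin{equation}\label{entropy}
H(a,b)-\log(a+b+1)\le\log\tbinom{a+b}{a}\le H(a,b),
\quad\text{and so}\quad H(a,b)\le3\log\tbinom{a+b}a .
\end{equation}

\subsection{Symmetric functions and tensor products}
Our reference is \cite[Chapter I]{Mac}. We write $F\le G$ if $G-F$ is Schur
positive, and $F^\perp$ for the adjoint of multiplication by $F$. If a skew
diagram $\theta$ is cut between two rows, or two columns, into $\theta_1$ and
$\theta_2$, then the Littlewood--Richardson rule gives
\begin{equation}\label{cut}
s_\theta\le s_{\theta_1}s_{\theta_2};\qquad\text{in particular } s_\theta\le h_1^{|\theta|}.
\end{equation}
We use Littlewood's identity
\begin{equation}\label{Z}
Z(x):=\sum_\la s_\la(x)=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}
\end{equation}
and the supersymmetric Schur functions
$s_\la(x/y)=\sum_\xi s_\xi(x)s_{\la^T/\xi^T}(y)$.

Let $V_\la$ be the irreducible rational $\GL_\ell$-module of highest weight
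$\la$. We ignore powers of the determinant when they do not matter. Its dimension is
\[
D_\ell(\la)=\prod_{1\le i<j\le\ell}\Big(1+\frac{\la_i-\la_j}{j-i}\Big),
\]
and we put $D_\ell(\la)=0$ if $\la$ has more than $\ell$ parts. Constituents are
always counted with multiplicity. For any module $M$, the product
$M\otimes V_\rho$ has at most $\dim M$ constituents, and each is of the form
$V_{\rho+\omega}$ with $\omega$ a weight of $M$. We define
\[
P(\si,\tau)=\max_\la c^\la_{\si\tau},\qquad P(\ka)=P(\ka,\ka),\qquad
\Lambda(\ka)=\max_\xi\sum_\eta c^\ka_{\xi\eta}.
\]
Thus $\Lambda(\ka)$ is the largest number of Littlewood--Richardson tableaux on
a shape $\ka/\xi$.

\begin{lem}\label{tensor}
Let $\si$ and $\tau$ have exactly $\ell$ parts, and let $\rho$ be a dominant
weight of $\GL_\ell$ with $\rho_1-\rho_\ell\le\min\{\si_\ell,\tau_\ell\}$. Then
$V_\si\otimes V_\rho$ has at most $\Lambda(\si)$ constituents, and every
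multiplicity in $V_\si\otimes V_\tau\otimes V_\rho$ is at most $P(\si,\tau)$.
\end{lem}
\begin{proof}
We may take $V_\rho=V_\xi^*$ for a partition $\xi$ with $\xi_1=\rho_1-\rho_\ell$.
As $\xi_1\le\si_\ell$, the module $V_\si\otimes V_\xi^*$ is polynomial, and so
has character $s_{\si/\xi}$. This gives the first claim. If $\pi\supseteq\tau$
has $\ell$ parts, then $(\pi\sqcup\xi)/\tau$ is a disconnected union of
$\pi/\tau$ and $\xi$. Hence
$c^{\pi\sqcup\xi}_{\si\tau}=\langle s_{\pi/\tau}s_\xi\mid s_\si\rangle
=\langle s_\tau s_{\si/\xi}\mid s_\pi\rangle$, which gives the second.
\end{proof}

\subsection{Plethysm}
We put $p_n(\mu)=\min_{\nu\vdash n}p(\nu,\mu)$.

\begin{lem}\label{minor}
The functions $p_n$ and $P$ are invariant under conjugation. If $\si$ and $\tau$
are minors of $\mu$, then $p_n(\si)\le p_n(\mu)$ and $P(\si,\tau)\le P(\mu)$.
Moreover, for $\nu\vdash2$,
\begin{equation}\label{sandwich}
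\tfrac12P(\mu^-)\le p(\nu,\mu)\le P(\mu).
\end{equation}
\end{lem}
\begin{proof}
We have $p(\nu,\mu)=p(\nu,\mu^T)$ for $m$ even and $p(\nu,\mu)=p(\nu^T,\mu^T)$
for $m$ odd. We also have $p(\nu,\mu+\ka)\ge p(\nu,\mu)$ by \cite{Bri,dBPW}; see
\cite[Section 2]{BBP}. This gives the claims on $p_n$. Those on $P$ follow in the
same way from $c^{\la+\ka}_{\si+\ka,\tau}\ge c^\la_{\si\tau}$.

Since $s_\mu^2=s_{(2)}\circ s_\mu+s_{(1^2)}\circ s_\mu$, only the first
inequality of \eqref{sandwich} remains. Take $\ell$ large and let
$A=\bigoplus_\si V_\si$ with the Cartan product. Then $A\otimes A$ is a domain,
and exchanging the factors is an automorphism. For some $\la$, one of the two
eigenspaces of this automorphism on the highest weight vectors of weight $\la$ in
$V_{\mu^-}\otimes V_{\mu^-}$ has dimension at least $P(\mu^-)/2$. Let $\ka$ be
the first column of $\mu$. We multiply this eigenspace by a highest weight vector
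of $S^2V_\ka$ or of $\bigwedge^2V_\ka$. This embeds it among the highest weight
vectors of whichever of $S^2V_\mu$ and $\bigwedge^2V_\mu$ we please.
\end{proof}

The plethysm $s_\nu\circ s_\mu$ corresponds to a character of $\mathfrak S_{mn}$
of degree $f^\nu(f^\mu)^n(mn)!/(m!^nn!)$. There are at most $e^{C\sqrt N}$
partitions of $N$, so $\sum_{\la\vdash N}f^\la\le e^{C\sqrt N}\sqrt{N!}$ by
Cauchy--Schwarz. Therefore
\begin{equation}\label{degree}
p(\nu,\mu)\ge e^{-C\sqrt{mn}}\;\frac{f^\nu\sqrt{(mn)!}}{m!^n\,n!}.
\end{equation}

We now turn to monotonicity in $\nu$. For $r\ge0$, the {\sf $r$-weight} of $\la$ is
\[
(\la^T_1,\dots,\la^T_r\,;\,\max\{\la_1-r,0\},\max\{\la_2-r,0\},\dots).
\]
It determines $\la$, and it is the signed weight used in \cite{PW}. We let
$\la\oplus_r\mu$ be the partition whose $r$-weight is the sum of those of $\la$
and $\mu$.

\begin{thm}\label{super}
Let $r\ge0$. Put $\hat\nu=\nu+(1)$ if $\mu^T_1+\dots+\mu^T_r$ is even, and
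$\hat\nu=\nu\sqcup(1)$ if it is odd. Then
$p(\nu,\mu,\la)\le p(\hat\nu,\mu,\la\oplus_r\mu)$.
\end{thm}

The case $r=0$ is due to Brion \cite{Bri}, and the case $r=1$, $\mu=(2)$ is
Theorem~\ref{conj}. The proof is the familiar multiplication of highest weight
vectors, carried out in a superalgebra.

\begin{proof}
Let $V$ be a complex superspace with an ordered basis of $r$ odd vectors followed
by $N$ even vectors. Call a vector {\sf singular} if it is killed by the strictly
upper triangular matrices in $\gl(V)$. We use the following theorem of Sergeev
and Berele--Regev; see \cite{BR} and \cite[Chapters 2 and 3]{CW}. If
$\la_{N+1}\le r$, then the Schur functor $\bS_\la V$ is a simple $\gl(V)$-module,
and its singular vectors form a line whose weight is the $r$-weight of $\la$.
Decompositions of Schur functors depend only on symmetric groups, so they remain
valid for superspaces.

Take $N$ large and let $w$ be a non-zero singular vector of $W=\bS_\mu V$. Its
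parity is that of $\mu^T_1+\dots+\mu^T_r$. Let $U$ be a superspace of large
dimension whose basis vectors $u_1,u_2,\dots$ all have the parity of $w$. The
free supercommutative algebra on $W\otimes U$ is
\[
A=\bigoplus_\nu\bS_\nu W\otimes\bS_\nu U
=\bigoplus_{\nu,\la}(\bS_\la V\otimes\bS_\nu U)^{\oplus p(\nu,\mu,\la)} .
\]
The highest weight of $\bS_\nu U$ is $\nu$ if $U$ is even and $\nu^T$ if $U$ is
odd. Thus $p(\nu,\mu,\la)$ is the dimension of the space of singular vectors for
$\gl(V)\oplus\gl(U)$ in $A$ with the weights attached to $\la$ and $\nu$.

The element $w\otimes u_1$ is singular and \emph{even}. It is therefore one of
the polynomial generators of $A$, and is not a zero divisor. The Lie superalgebra
acts by superderivations, so multiplication by $w\otimes u_1$ is an injection
which preserves singular vectors. It adds the $r$-weight of $\mu$ to that of
$\la$, and it replaces $\nu$ by $\hat\nu$.
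\end{proof}

\section{The multiplicities are no larger than claimed}\label{sec:upper}

In this section we prove the upper bound in cases $(i)$, $(iii)$ and $(iv)$ of
Theorem~\ref{main}. In view of \eqref{entropy}, case $(i)$ is the following
proposition. Its proof is a form of Barvinok's generating function bound for
contingency tables, which is applied to Kronecker coefficients in \cite{PP1}.

\begin{prop}\label{upper1}
We have $\log p(\nu,\mu)\le2n\sum_{i\le d}\big(H(\mu_i,ni)+H(\mu^T_i,ni)\big)$.
\end{prop}
\begin{proof}
For $i\le d$ put $x_i=\mu_i/(\mu_i+ni)$ and $y_i=\mu^T_i/(\mu^T_i+ni)$. Let $z$
be obtained from $x/y$ by repeating each variable $n$ times. Fill the first $d$
rows of $\mu$ with $x_1,\dots,x_d$ and the rest of its columns with
$y_1,\dots,y_d$. This shows that
$s_\mu(x/y)\ge\prod_ix_i^{\mu_i}y_i^{\mu^T_i}$. As $s_\nu\circ s_\mu\le s_\mu^n$,
we obtain
\[
s_\la(z)\ge\langle s_\mu^n\mid s_\la\rangle\,s_\mu(x/y)^n
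\ge p(\nu,\mu,\la)\prod_ix_i^{n\mu_i}y_i^{n\mu^T_i}.
\]
On the other hand, the supersymmetric Cauchy identity gives
\[
s_\la(z)^2\le\prod_{i,j\le d}\Big(\frac{(1+x_iy_j)^2}{(1-x_ix_j)(1-y_iy_j)}\Big)^{n^2}
\le\prod_{i\le d}\big((1-x_i)(1-y_i)\big)^{-4in^2}.
\]
For the last step we bound each factor by $(1-t)^{-1}$, where $t$ is a variable
of the larger index in that factor. The result follows on taking logarithms.
\end{proof}

By \eqref{sandwich}, in the other two cases it is enough to bound $P(\mu)$.

\begin{lem}\label{stack}
Let $\ka=\si\sqcup\tau$, where $\si$ consists of the first $k$ rows, and $\tau$
has $l$ rows of length at most $a$. Then $P(\tau)\le D_l(\tau)^2$ and
\[
P(\ka)\le P(\si)P(\tau)\min\Big\{2^{4ka},\prod_{i\le k<j\le k+l}\Big(1+\frac{2a}{j-i}\Big)^4\Big\}.
\]
\end{lem}
\begin{proof}
Write $\la=\pi\sqcup\zeta$, where $\pi$ consists of the first $l$ rows. By \eqref{cut},
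\[
c^\la_{\tau\tau}\le\langle s_{\pi/\tau}s_\zeta\mid s_\tau\rangle
=\sum_\xi c^\pi_{\tau\xi}c^\tau_{\xi\zeta}\le D_l(\tau)^2,
\]
since $V_\pi\otimes V_\tau^*$ and $V_\tau\otimes V_\zeta^*$ each have at most
$D_l(\tau)$ constituents.

Next, $s_\ka\le s_\si s_\tau$. Hence
$c^\la_{\ka\ka}\le P(\si)P(\tau)\sum c^\la_{\eta\rho}$, summed over $\eta$ with
at most $2k$ rows and $\rho\subseteq((2a)^{2l})$. Now let $\pi$ consist of the
first $2k$ rows of $\la=\pi\sqcup\zeta$. By \eqref{cut},
\[
\sum_{\eta,\rho}c^\la_{\eta\rho}
\le\sum_{\xi_1\le2a}\Big(\sum_\eta c^\pi_{\eta\xi}\Big)\Big(\sum_\rho c^\rho_{\xi\zeta}\Big)
\le\sum_{\xi_1\le2a}D_{2k}(\xi)\min\{D_{2a}(\xi^T),D_{2l}(\xi)\}.
\]
The dual Cauchy identity gives $\sum_\xi D_{2k}(\xi)D_{2a}(\xi^T)=2^{4ka}$. The
sum $\sum_{\xi_1\le2a}D_{2k}(\xi)D_{2l}(\xi)$ counts plane partitions in a
$2k\times2l\times2a$ box. By MacMahon's formula it equals
$\prod_{i\le2k,\,j\le2l}(1+2a/(i+j-1))$. Grouping these factors into $2\times2$
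blocks gives the stated bound.
\end{proof}

\begin{prop}\label{upperE}
For every partition $\ka$ we have $\log P(\ka)\ll E(\ka)$.
\end{prop}
\begin{proof}
Choose $\vartheta\in[0,1)$ uniformly at random, and group the rows into blocks
according to the value of $\lfloor\vartheta+\log_2\ka_j\rfloor$. Removing the
blocks from the bottom by Lemma~\ref{stack}, we get
\[
\log P(\ka)\le2\sum_{\substack{i<j\\\text{same block}}}\log\Big(1+\frac{\ka_i-\ka_j}{j-i}\Big)
+4\sum_{\substack{i<j\\\text{different blocks}}}\log\Big(1+\frac{4\ka_j}{j-i}\Big).
\]
Within a block $\ka_i-\ka_j<\ka_j$, so the first sum is at most $E(\ka)$. Put
$t=\min\{1,(\ka_i-\ka_j)/\ka_j\}$. Rows $i$ and $j$ lie in different blocks with
probability at most $2t$, and $t\log(1+u)\le\log(1+tu)$ for $u\ge0$. So the
expectation of the second sum is at most $8E(\ka)$.
\end{proof}

\begin{prop}\label{upper4}
For every $\mu$ we have $\log P(\mu)\ll E^*:=E(\mu^+)+E((\mu^T)^+)$.
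\end{prop}
\begin{proof}
Conjugating if necessary, we assume that $w:=\mu_{2d+1}\le\mu^T_{2d+1}$. Note
that $w\le d$. Write $\mu=\mu^+\sqcup\eta\sqcup\zeta$, where $\mu^+\sqcup\eta$
consists of the first $2d$ rows. The constituents of $s_{\mu^+}^2s_\eta^2$ have at
most $4d$ rows, and $V_\la\otimes V_\eta^*\otimes V_\eta^*$ has at most
$D_{4d}(\eta)^2$ constituents for $\GL_{4d}$. So Lemma~\ref{stack} gives
\[
P(\mu)\le P(\mu^+\sqcup\eta)\,P(\zeta)\,2^{8dw}
\le P(\mu^+)\,P(\zeta^T)\,D_{4d}(\eta)^2\,2^{8dw}.
\]
Termwise we have $E(\zeta^T)\le E((\mu^T)^+)$, so Proposition~\ref{upperE} deals
with the first two factors.

For the third factor, note that $\eta_1<d/2$ and $\eta^T_1\le d$. The hook-content
formula gives $D_{4d}(\eta)\le9^{|\eta|}D_d(\eta^T)$. The pairs $i<d/2\le j\le d$
in Weyl's formula give $|\eta|\ll\log D_d(\eta^T)$. Moreover
$\eta^T_i-\eta^T_j\le\min\{\mu^T_i-\mu^T_j,d\}$ and $d\le\mu^T_j$ for $i<j\le d$.
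Hence $\log D_{4d}(\eta)\ll\log D_d(\eta^T)\le E((\mu^T)^+)$.

It remains to show that $dw\ll E^*$. The first $w$ rows and the first $w$ columns
of $\mu$ are longer than $2d$. Suppose that at least $d/2$ of the rows
$j\in(d,2d]$ have $\mu_j\ge d/2$. Each of them, paired with a row $i\le w$,
contributes at least $\log\frac54$ to $E(\mu^+)$. Otherwise
$d\le\mu^T_j<3d/2$ for all $j\in[d/2,d]$. Each such column, paired with a column
$i\le w$, contributes at least $\log\frac32$ to $E((\mu^T)^+)$.
\end{proof}

\begin{prop}\label{upper3}
The upper bound holds in case $(iii)$ of Theorem~\ref{main}.
\end{prop}
\begin{proof}
Conjugating if necessary, we assume that $R=(a^b)$ with $b\le a$. If $b>d$ then
$(b-d)^2\le|\beta|$, so $b\le2d$ in any case. The square $s_R^2$ is the
multiplicity-free sum of the $s_\ka$ with $\ell(\ka)\le2b$ and
$\ka_i+\ka_{\bar\imath}=2a$, where $\bar\imath=2b+1-i$; see
\cite[Section 3]{BBP}. So we may assume that $\delta>0$.

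We have $s_\mu\le s_\alpha s_\gamma s_{R/\beta}$ and
$s_{R/\beta}^2\le s_{\beta+\beta}^\perp(s_R^2)\le(s_\beta^2)^\perp(s_R^2)$.
Hence, with $\ka$ as above,
\[
c^\la_{\mu\mu}\le\sum_{\ka,\eta}\langle s_{\ka/\eta}\mid s_\beta^2\rangle\,
\langle s_{\la/\eta}\mid s_\alpha^2s_\gamma^2\rangle .
\]
By \eqref{cut}, each term is at most $4^{2\delta}(f^\alpha f^\beta f^\gamma)^2$. A
non-zero term is determined by the non-negative vectors $x_i=\la_i-\eta_i$ and
$y_i=\ka_i-\eta_i$, where $i\le2b$. Their sums are at most $2|\alpha|+2|\gamma|$
and $2|\beta|$ respectively. Let $w\le\delta$ be the smaller of these two bounds.
The corresponding vector can be chosen in at most $\binom{4d+w}{w}$ ways. Since
$x_i+x_{\bar\imath}-y_i-y_{\bar\imath}=\la_i+\la_{\bar\imath}-2a$, the other
vector then has prescribed sums on the pairs $\{i,\bar\imath\}$. It can therefore
be chosen in at most $2^{2\delta}$ ways. Finally,
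$\log\binom{4d+w}{w}\le w\log(d/\delta)+C\delta$.
\end{proof}

\section{Large constituents of $s_\nu\circ s_{(2)}$}\label{sec:two}

In this section we prove case $(ii)$ of Theorem~\ref{main}. As
$p(\nu,(1^2))=p(\nu,(2))$, we take $\mu=(2)$. We put
$k=n-\max\{\nu_1,\nu^T_1\}$. For $\xi$ with distinct parts, let $ss[\xi]$ be the
partition with Frobenius symbol $(\xi_1,\xi_2,\dots\mid\xi_1-1,\xi_2-1,\dots)$.
We recall that
\begin{equation}\label{classical}
h_n\circ h_2=\sum_{\xi\vdash n}s_{2\xi},\qquad
e_n\circ h_2=\sum_{\xi\vdash n\text{ with distinct parts}}s_{ss[\xi]} .
\end{equation}

\begin{lem}\label{crude}
We have $|\log p(\nu,(2))-\log f^\nu|\ll\sqrt n$ and $p(\nu,(2))\le(4n)^k$.
\end{lem}
\begin{proof}
The lower bound in the first claim is \eqref{degree}. By Mackey's formula,
$\sum_\la p(\nu,(2),\la)^2$ is at most $(f^\nu)^2$ times the number of double
cosets of $\mathfrak S_2\wr\mathfrak S_n$ in $\mathfrak S_{2n}$. By
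\eqref{classical}, that number is the number of partitions of $n$. This gives the
upper bound.

Next, $s_\nu\le h_{n-k}h_1^k$ or $s_\nu\le e_{n-k}h_1^k$. So
$s_\nu\circ h_2\le Fh_1^{2k}$ with $F$ multiplicity-free. The second claim
follows, as a partition of size at most $2n$ has at most $2\sqrt n$ removable boxes.
\end{proof}

\begin{prop}\label{explicit}
If $r\ge2$ and $n\ge(k+1)\binom{r+1}2$, then $p(\nu,(2))\ge\binom{r-1}k$.
\end{prop}
\begin{proof}
Choose $\xi\vdash n$ with $r$ parts such that $\xi_i-\xi_{i+1}>k$ for
$1\le i\le r$. Let $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$.

First suppose that $\nu=(n-k,\rho)$. The Jacobi--Trudi formula gives
$s_\nu=\sum_j(-1)^jh_{n-k+j}\,s_{\rho/(1^j)}$. If $\eta\subseteq\xi$ and
$|\xi|-|\eta|\le k$, then $2\xi/2\eta$ is a disconnected union of rows of lengths
$2(\xi_i-\eta_i)$. So for $G$ homogeneous of degree $2i\le2k$, \eqref{classical} gives
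\[
\langle(h_{n-i}\circ h_2)\,G\mid s_{2\xi}\rangle=\mathcal L(G(x)),
\]
where $\mathcal L$ sums the coefficients of the monomials with even exponents.
Let $A$ be the alphabet $\{x_ix_j\mid i\le j\}$. Multiplication by $x_1^2$ does not
change $\mathcal L$, and so
\[
p(\nu,(2),2\xi)=\mathcal L\Big(\sum_j(-x_1^2)^js_{\rho/(1^j)}(A)\Big)
=\mathcal L\big(s_\rho(A\setminus\{x_1^2\})\big).
\]
Keeping only the letters $x_2^2,\dots,x_r^2$, we see that this is at least
$D_{r-1}(\rho)\ge\binom{r-1}k$.

Now suppose that $\nu^T=(n-k,\rho)$, so that
$s_\nu=\sum_j(-1)^je_{n-k+j}\,s_{\rho^T/(j)}$. For $\eta$ as above,
$ss[\xi]/ss[\eta]$ is a disconnected union of one row and one column of length
$\xi_i-\eta_i$ for each $i$. Thus
$\langle(e_{n-i}\circ h_2)G\mid s_{ss[\xi]}\rangle=\mathcal L'(G(x/y))$, where
$\mathcal L'$ sums the coefficients of the monomials $\prod_i(x_iy_i)^{a_i}$. We
have $(F\circ h_2)(x/y)=F(A'/B)$, with $A'=A\cup\{y_iy_j\mid i<j\}$ and
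$B=\{x_iy_j\}$. Hence
\[
p(\nu,(2),ss[\xi])=\mathcal L'\Big(\sum_j(-x_1y_1)^js_{\rho^T/(j)}(A'/B)\Big)
=\mathcal L'\big(s_{\rho^T}(A'/(B\setminus\{x_1y_1\}))\big).
\]
Keeping only the letters $x_2y_2,\dots,x_ry_r$, we again get at least $D_{r-1}(\rho)$.
\end{proof}

\begin{prop}\label{case2}
Theorem~\ref{main} holds in case $(ii)$.
\end{prop}
\begin{proof}
If $k=0$ then $p(\nu,(2))=f^\nu=1$. Otherwise $f^\nu\ge2$, and we may assume that
$n$ is large. If $\rho\vdash j\le a$, then
\begin{equation}\label{flower}
f^{(a,\rho)}\ge\tbinom aj .
\end{equation}
Indeed, we may put $1,\dots,j$ in the first row and then choose the set of
entries of $\rho$ freely.

Suppose that $k>n^{2/3}$. We claim that $\log f^\nu\gg n^{2/3}$, so that
Lemma~\ref{crude} gives both bounds. For the claim we may assume that
$\nu_1\ge\nu^T_1$. If $\nu_1\le n/8$, then the hook formula gives
$f^\nu\ge(4/e)^n$. If not, we apply \eqref{flower} to a subpartition consisting
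of the first row and $\lceil n^{2/3}\rceil$ further boxes.

Now suppose that $k\le n^{2/3}$. Then $\binom{n-k}k\le f^\nu\le n^k$, so
$\log f^\nu$ has order $k\log n$. The upper bound follows from the second part of
Lemma~\ref{crude}. For the lower bound there are three ranges.
\begin{itemize}
\item If $k\ge\sqrt n$, we use the first part of Lemma~\ref{crude}.
\item If $n^{1/5}\le k<\sqrt n$, we shorten the first row or first column of
$\nu$, whichever is longer, to obtain a partition of $k^2$. By
Theorem~\ref{super} with $r=0$ or $r=1$, this does not increase $p$.
Lemma~\ref{crude} and \eqref{flower} then give
$\log p(\nu,(2))\ge k\log(k-1)-Ck\gg k\log n$.
\item If $k<n^{1/5}$, we use Proposition~\ref{explicit} with
$r=\lceil n^{1/3}\rceil$. This gives
$\log p(\nu,(2))\ge k\log((r-1)/k)\gg k\log n$.\qedhere
\end{itemize}
\end{proof}

\section{Large constituents of $s_\mu\boxtimes s_\mu$}\label{sec:square}

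In this section we prove a converse to Proposition~\ref{upperE} for partitions
which are not much taller than they are wide. We first bound $\Lambda$ from
below, and then divide by the number of possible constituents.

\subsection{Counting Littlewood--Richardson tableaux}

\begin{lem}\label{Lambda}
The function $\Lambda$ does not increase on passing to a minor. If a vertical line
cuts $\ka$ into a left part $\si$ and a right part $\tau$, then
$\Lambda(\ka)\ge\Lambda(\si)\Lambda(\tau)$. Finally,
$\sum_\la c^\la_{\ka\ka}\ge\Lambda(\ka)^2$.
\end{lem}
\begin{proof}
Record a Littlewood--Richardson tableau by the number of entries $i$ in row $j$,
for all $i$ and $j$. The defining conditions are homogeneous and linear in these
numbers and in the two shapes. So tableaux on $\si/\xi$ and $\tau/\eta$ can be
added, giving a tableau on $(\si+\tau)/(\xi+\eta)$. Together with invariance under
conjugation, this proves the first claim.

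In the second claim, the first $\ell(\tau)$ rows of $\si$ form a rectangle. A skew
shape whose outer shape is a rectangle has only one Littlewood--Richardson
tableau. So all the tableaux on $\si/\xi$ agree in those rows, and the addition
map is injective.

For the last claim, \eqref{Z} and the Cauchy identity give
$Z(x,y)=Z(x)Z(y)\sum_\xi s_\xi(x)s_\xi(y)$. The coefficient of $s_\ka(x)s_\ka(y)$
yields $\sum_\la c^\la_{\ka\ka}=\sum_\xi(\sum_\eta c^\ka_{\xi\eta})^2$.
\end{proof}

\begin{prop}\label{onescale}
There is a constant $a_0$ with the following property. If $a\ge a_0$ and $\si$ has
$\ell\le32a$ parts, all lying in $[a,8a]$, then
$\log D_\ell(\si)\ll\log\Lambda(\si)$.
\end{prop}
\begin{proof}
We may assume that $\ell\ge2$. Let $q$ be a large absolute integer, to be chosen
below, and put $a_0=q$ and $S=34a/q$.

We first pass to a thinner minor. Divide the columns of height less than $\ell$
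into $q$ groups of at most $S$ columns. Then $V_\si$ embeds in the tensor product
of the $q$ corresponding modules. So we can delete all but one of the groups and
retain at least $1/q$ of $\log D_\ell(\si)$. Next keep a random set of
$\max\{2,\lceil\ell/q\rceil\}\le S$ rows. Each pair of rows survives with
probability at least $1/(2q^2)$, and the distance between them does not increase.
So some choice retains at least $1/(2q^2)$ of what remains. By Lemma~\ref{Lambda},
we may therefore assume that $2\le\ell\le S$, $\si_1-\si_\ell\le S$ and
$\si_\ell\ge a$. Then
\begin{equation}\label{linear}
\log D_\ell(\si)\ge\frac{\log2}{S}\sum_{i<j}(\si_i-\si_j).
\end{equation}

We now choose a weight $\rho$ near which Weyl's formula varies slowly. The zeros
$x_1>\dots>x_\ell$ of the Hermite polynomial of degree $\ell$ satisfy
\[
|x_i|<\sqrt{2\ell+1},\qquad x_i-x_{i+1}>\frac{\pi}{\sqrt{2\ell+1}},\qquad
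\sum_{j\ne i}\frac1{x_i-x_j}=x_i ;
\]
see \cite[Chapter VI]{Sze}. Put $z_i=\lfloor ax_i/(4\sqrt\ell)\rfloor$ and
$\rho_i=z_i+i$. Before rounding, consecutive $z_i$ differ by at least
$a/(4\ell)\ge q/136\ge2$. Hence $\rho$ is dominant, $\rho_1-\rho_\ell\le a$, and
\[
F_i:=\sum_{j\ne i}\frac1{z_i-z_j}=\frac{4\sqrt\ell\,x_i}a+O\Big(\frac{\ell^2}{a^2}\Big)
=O\Big(\frac\ell a\Big).
\]
Let $V_{\rho+\omega}$ be a constituent of $V_\si\otimes V_\rho$. As $\sum_iF_i=0$, we have
\[
\log\frac{D_\ell(\rho+\omega)}{D_\ell(\rho)}
=\sum_{i<j}\log\Big(1+\frac{\omega_i-\omega_j}{z_i-z_j}\Big)
\le\sum_iF_i\omega_i
=\frac1\ell\sum_{i,j}F_i(\omega_i-\omega_j)
\le\frac Ca\sum_{i<j}|\omega_i-\omega_j| .
\]
The weight $\omega$ lies in the convex hull of the permutations of $\si$, so the
last sum is at most $\sum_{i<j}(\si_i-\si_j)$. The constant $C$ does not depend on
$q$. By \eqref{linear}, we can therefore choose $q$ so that
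$D_\ell(\rho+\omega)\le D_\ell(\rho)D_\ell(\si)^{1/2}$. Thus $V_\si\otimes V_\rho$
has at least $D_\ell(\si)^{1/2}$ constituents, and Lemma~\ref{tensor} applies.
\end{proof}

\begin{cor}\label{allscales}
If $\ka$ has $\ell\le8\ka_\ell$ parts, then $E(\ka)\ll1+\log\Lambda(\ka)$.
\end{cor}
\begin{proof}
Let $a$ run over the powers of $2$ with $a\ge a_0$ and $4a>\ka_\ell$. Let $\si^a$
have parts $\min\{\ka_j,8a\}-a$, for those $j$ with $\ka_j\ge2a$. It satisfies
the hypotheses of Proposition~\ref{onescale}. If $i<j$ and $2a\le\ka_j<4a$, then
$\si^a_i-\si^a_j\ge\min\{\ka_i-\ka_j,\ka_j\}$. The pairs not covered in this way
have $\ka_j$ bounded, and so occur only when $\ell$ is bounded. Hence
\[
E(\ka)\le C+\sum_a\log D_{\ell(\si^a)}(\si^a)\ll1+\sum_a\log\Lambda(\si^a).
\]
Now $\si^a$ is a minor of the strip formed by the columns $a+1,\dots,8a$ of $\ka$.
These strips fall into three families of disjoint strips. By Lemma~\ref{Lambda},
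the last sum is at most $3\log\Lambda(\ka)$.
\end{proof}

\subsection{Finding a single large coefficient}

\begin{lem}\label{thin}
If $j\ge2$ and $z=\min\{\ka_1-\ka_j,\ka_j\}$, then $j\log(1+z/j)\ll j+\log P(\ka)$.
\end{lem}
\begin{proof}
Put $r=\lceil j/4\rceil$ and $g=\lfloor z/j\rfloor$, so that $2gr\le z$. We may
assume that $g\ge1$. Among the first $j$ rows, at least
$\lceil j/2\rceil\ge2r-1$ have length at most $\ka_j+\lfloor z/2\rfloor$, or at
least this many have length at least $\ka_j+\lfloor z/2\rfloor$. Adjoining row $1$
or row $j$ respectively, we find that $\ka$ has a minor
\[
(\ka_j+gr,\ka_j^{2r-1})\qquad\text{or}\qquad((\ka_j+gr)^{2r-1},\ka_j).
\]
The corresponding $\GL_{2r}$-module is $V_{(gr)}$ or its dual. We apply
Lemma~\ref{tensor} with the self-dual weight $\rho=g(2r,\dots,2,1)$. The
multiplicity of $V_{\rho+(g^{2r})}$ in $V_{(gr)}\otimes V_{(gr)}\otimes V_\rho$ is
$\langle h_g^{2r}\mid h_{gr}^2\rangle$. This counts the vectors in
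$\{0,\dots,g\}^{2r}$ with sum $gr$. Hence $P(\ka)\ge(g+1)^r$.
\end{proof}

\begin{prop}\label{wide}
If $\ka$ has $\ell\le8\ka_\ell$ parts, then $E(\ka)\ll Q:=\ell+\log P(\ka)$.
\end{prop}
\begin{proof}
Let $w=\max_j\min\{\ka_1-\ka_j,\ka_j\}$, attained at $j_0$, and put
$W=\max\{w,\ell\}$. No part of $\ka$ lies strictly between $w$ and $\ka_1-w$. If
$\ka_1>4W$, we delete $\ka_1-4W$ columns from this gap. This changes neither
$E(\ka)$ nor $w$, and it preserves the hypothesis. So we may assume that
$\ka_1\le4W$.

We claim that
\begin{equation}\label{single}
k\log(1+\ka_k/k)\ll Q\qquad\text{for all }1\le k\le\ell.
\end{equation}
If $w\le\ell$, the left side is at most $\ka_k\le4\ell$. Otherwise
$w\ge\ka_1/4$, and $j=\max\{k,j_0\}$ satisfies
$\min\{\ka_1-\ka_j,\ka_j\}\ge\ka_k/4$. As $t\log(1+\ka_k/t)$ increases with $t$,
the claim follows from Lemma~\ref{thin}.

Put $L=\sum_j\log(1+\ka_j/j)$. We next show that, for every integer $T\ge1$,
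\begin{equation}\label{L}
L\le E(\ka)/T+CTQ .
\end{equation}
The terms with $j\le T$ are covered by \eqref{single}. If $\ell>T$, let $k$ be
maximal with $\ka_k>\ka_T/2$. The terms with $T<j\le k$ contribute at most
\[
\sum_{j\le k}\log(1+2\ka_k/j)\le k+2k\log(1+\ka_k/k)\ll Q .
\]
If $j>k$, then each of the $T$ pairs $(i,j)$ with $i\le T$ contributes at least
$\log(1+\ka_j/j)$ to $E(\ka)$. This proves \eqref{L}.

If $c^\la_{\ka\ka}\ne0$, then $\ell(\la)\le2\ell$, and $\la_{2k-1}\le2\ka_k$ for
all $k$ by Weyl's inequalities \cite{Ful}. For $k\le\ell$ a power of $2$, the
number of choices for $\la_{2k},\dots,\la_{4k-1}$ is therefore at most
$\binom{2k+2\ka_k}{2k}\le(e(1+\ka_k/k))^{2k}$. There are at most $2\ka_1+1$
choices for $\la_1$. Since
$k\log(1+\ka_k/k)\le2\sum_{k/2<j\le k}\log(1+\ka_j/j)$, there are at most
$e^{C(L+\ell)}$ such $\la$ in all. Lemma~\ref{Lambda},
Corollary~\ref{allscales} and \eqref{L} now give
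\[
\log P(\ka)\ge2\log\Lambda(\ka)-C(L+\ell)\ge cE(\ka)-CE(\ka)/T-CTQ .
\]
The result follows on taking $T$ to be a large absolute constant.
\end{proof}

\section{Proof of the classification}\label{sec:end}

It remains to prove the lower bound in cases $(i)$, $(iii)$ and $(iv)$ of
Theorem~\ref{main}, and to deduce Corollary~\ref{bounded}. We argue according to
the size of the outer partition.

\subsection{The case $n\ge3$}
Here the minors we aim for are stacks of rectangles.

\begin{prop}\label{rectangles}
There is an absolute integer $q\ge3$ with the following property. Let $n\ge3$ and
$\mu=(a_1^{k_1},\dots,a_r^{k_r})$, and put $N_t=nk_t$. Suppose that
$k_{t+1}\ge qk_t$, $a_t\ge qk_t$ and $N_t\ge q$ for all relevant $t$. Then
\[
\log p_n(\mu)\ge\tfrac1{20}\sum_tG_t,\qquad\text{where }G_t=N_tH(a_t,N_t).
\]
\end{prop}
\begin{proof}
In this proof $o(\cdot)$ refers to $q\to\infty$, uniformly in all other data.
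Since $a_t,N_t\ge q$, we have $N_t\log(a_t+N_t+1)=o(G_t)$. Put
\[
y_t=a_t/N_t,\qquad x_t=\big(y_t/(1+y_t)\big)^{3/5}.
\]
Let $x$ be the alphabet of $r$ consecutive blocks in which block $t$ has $N_t$
letters, all of value $x_t$. Filling the $t$th rectangle of $\mu$ from the $t$th
block gives $D=\prod_tD_{N_t}((a_t^{k_t}))\ge n$ semistandard tableaux, each of
value $\prod_tx_t^{a_tk_t}$. For $\nu\vdash n$ we have $s_\nu(z)\ge e_n(z)$ on
every non-negative alphabet $z$. Therefore
\begin{equation}\label{compare}
p(\nu,\mu)\,Z(x)\ge(s_\nu\circ s_\mu)(x)\ge\binom Dn\prod_tx_t^{a_tN_t}.
\end{equation}

We first estimate $D$, dropping the index $t$. Weyl's formula gives
\[
D_N((a^k))\ge\prod_{k<j\le N}(1+a/j)^k=\Big(\tbinom{a+N}N\Big/\tbinom{a+k}k\Big)^k .
\]
As $a/k\ge q$ and $N\ge3k$, we have
$H(a,k)\le(\frac13+o(1))H(a,3k)\le(\frac13+o(1))H(a,N)$. Also $n\log n=o(G_1)$.
So \eqref{entropy} gives
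\[
\log\tbinom Dn\ge n\log D-n\log n\ge\big(\tfrac23-o(1)\big)\sum_tG_t .
\]

We next estimate $Z(x)$ by \eqref{Z}. We have $1/(1-x_t^2)\le1+y_t$, and hence
$1/(1-x_t)\le2(1+y_t)$. So the single letters of block $t$ contribute $o(G_t)$ to
$\log Z(x)$. The pairs of letters within block $t$, together with the factor
$x_t^{a_tN_t}$ in \eqref{compare}, cost at most
\[
\tfrac12N_t^2\log(1+y_t)+\tfrac35a_tN_t\log(1+1/y_t)\le\tfrac35G_t .
\]
Two blocks $t<u$ contribute $X=-N_tN_u\log(1-x_tx_u)$. Put
$\varepsilon=(N_t/N_u)^{1/2}\le q^{-(u-t)/2}$, and note that
$G_v\ge N_v^2\log(1+y_v)$ for every $v$. If $y_u\ge\varepsilon$, then
\[
X\le\varepsilon^2N_u^2\log(2(1+y_u))\le2\varepsilon G_u .
\]
If $y_u<\varepsilon$, then $x_u\le\frac12$ and
$x_u^2\le\varepsilon^{1/5}\log(1+y_u)$, while $x_t^2\le\log(1+y_t)$. Hence
\[
X\le2N_tx_tN_ux_u\le2\varepsilon^{1/10}\sqrt{G_tG_u}.
\]
In both cases $X\le2q^{-(u-t)/20}(G_t+G_u)$, so these contributions total
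$o(\sum_tG_t)$. Now \eqref{compare} gives
$\log p(\nu,\mu)\ge(\frac23-\frac35-o(1))\sum_tG_t$, as required.
\end{proof}

\begin{rmk}
For $\mu=(m)$ the method gives the leading constant. As $\min\{m,n\}\to\infty$,
we have $\log p(\nu,(m))\sim\frac n2\log\binom{m+n}n$, uniformly in
$\nu\vdash n$. For the lower bound, replace $3/5$ by $1/2$ above and note that
$H(m,1)=o(H(m,n))$. For the upper bound, use the single variable
$x_1=\sqrt{m/(m+n)}$ in the proof of Proposition~\ref{upper1}.
\end{rmk}

\begin{lem}\label{onerow}
If $n,m\ge3$, then $nH(\mu_1,n)\ll1+\log p_n(\mu)$.
\end{lem}
\begin{proof}
Put $a=\mu_1$ and let $q$ be as above. Suppose that $a<q$, so that
$nH(a,n)\ll n\log n$. By \eqref{half}, $\mu$ has a minor of size $3$ or $4$. For
this minor \eqref{degree} gives $\log p_n\ge\frac12n\log n-Cn$, which suffices.

If $a\ge q$, we pass to the minor $(a)$. If also $n\ge q$, then
Proposition~\ref{rectangles} applies. Finally, suppose that $n<q$, so that
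$nH(a,n)\ll\log a$. The $\GL_n$-module $\bS_\nu(V_{(a)})$ has dimension at least
$\binom{D_n((a))}{n}\gg a^{n(n-1)}$. There are $O(a^{n-1})$ partitions of $an$
with at most $n$ parts, and the corresponding modules have dimension
$O(a^{n(n-1)/2})$. Hence $p_n((a))\gg a^{(n-1)(n-2)/2}\ge a$.
\end{proof}

\begin{prop}
The lower bound holds in case $(i)$ of Theorem~\ref{main}.
\end{prop}
\begin{proof}
By conjugation and \eqref{entropy}, it is enough to prove that
$n\sum_{i\le d}H(\mu_i,ni)\ll1+\log p_n(\mu)$. Let $\ka$ consist of the first $d$
rows of $\mu$. For $q^v\le d$, let $g_v$ be the number of columns of $\ka$ with
height in $[q^v,q^{v+1})$. Then $\mu_{q^u}=\sum_{v\ge u}g_v$. The monotonicity and
subadditivity of $H$ give
\[
\sum_{i\le d}H(\mu_i,ni)\ll\sum_{q^u\le d}q^uH(\mu_{q^u},nq^u)
\ll H(\mu_1,n)+\sum_{v\ge2}q^vH(g_v,nq^v).
\]
The first term is covered by Lemma~\ref{onerow}. Let $I$ be the set of even
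indices, or of odd indices, in the last sum, chosen to carry at least half of it.
For each $v\in I$, keep the $k_v=q^{v-1}$ rows of $\ka$ with index in
$(q^v-q^{v-1},q^v]$, and keep the columns with height in $[q^v,q^{v+1})$. Keep also
the first $d$ columns, which have height $d$. Delete all other rows and columns.

Each remaining column meets all or none of the rows kept for a given $v$. So the
resulting minor is a stack of rectangles $(a_v^{k_v})$ with
$a_v\ge\max\{g_v,d\}\ge qk_v$. Proposition~\ref{rectangles} applies, and gives
\[
\log p_n(\mu)\ge\tfrac1{20}\sum_{v\in I}nk_vH(g_v,nk_v)\gg n\sum_{v\in I}q^vH(g_v,nq^v).\qedhere
\]
\end{proof}

\subsection{The case $n=2$}
We first show that each defect creates multiplicities.

\begin{lem}\label{defects}
Suppose that $d\ge8$.
\begin{itemize}
\item[$(a)$] If $\xi$ is a minor of $\alpha$ or of $\beta$ and $|\xi|\le d/4$, then
$P(\mu^-)\ge2^{|\xi|}f^\xi$.
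\item[$(b)$] If $0<8\delta\le d$ and $w=\min\{|\alpha|,|\beta|\}$, then
$P(\mu^-)\ge(d/\delta)^{w/2}$.
\end{itemize}
\end{lem}
\begin{proof}
The partition $\mu^-$ has the minor $((d-1)^d)+\alpha$, in which at least $d_0$
rows miss $\alpha$. It also has the minor $(\mu\cap R)^-$, in which at least $d_0$
rows and $d_0-1$ columns miss $\beta$. So if $\xi$ is a minor of $\alpha$
(respectively $\beta$) with $|\xi|\le d/4$, then $\mu^-$ has a minor with $d_0$
parts, each at least $d_0-1$, whose $\GL_{d_0}$-module is $V_\xi$ (respectively
$V_\xi^*$). We apply Lemmas~\ref{tensor} and~\ref{minor} to these minors, with the
self-dual weight $\rho=(d_0,\dots,2,1)$.

$(a)$ The multiplicity of $V_{\rho+(1^{2|\xi|})}$ in
$V_\xi\otimes V_\xi\otimes V_\rho$ is
\[
\langle h_1^{2|\xi|}\mid s_\xi^2\rangle=\tbinom{2|\xi|}{|\xi|}(f^\xi)^2\ge2^{|\xi|}f^\xi .
\]
For minors of $\beta$ we take duals.

$(b)$ Let $S$ consist of the last $|\beta|-w$ indices in $\{1,\dots,d_0\}$, and $T$
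of the first $|\alpha|-w$. Put $\pi=\rho-\mathbf1_S+\mathbf1_T$. For each set $X$
of $w$ other indices, put $\eta=\rho-\mathbf1_{S\cup X}$. Both $\rho/\eta$ and
$\pi/\eta$ are disconnected unions of single boxes. So $V_\eta$ occurs in
$V_\beta^*\otimes V_\rho$, and $V_\pi$ occurs in $V_\alpha\otimes V_\eta$. Thus the
multiplicity of $V_\pi$ in $V_\alpha\otimes V_\beta^*\otimes V_\rho$ is at least
\[
\tbinom{d_0-\delta}w\ge\big(\tfrac{3d}{8\delta}\big)^w\ge(d/\delta)^{w/2}.\qedhere
\]
\end{proof}

\begin{prop}
The lower bound holds in cases $(iii)$ and $(iv)$ of Theorem~\ref{main}.
\end{prop}
\begin{proof}
By Lemma~\ref{minor}, both $P(\mu^-)$ and $P((\mu^T)^-)$ are at most $2p_2(\mu)$.
The defects of $\mu^T$ are $\gamma^T,\beta^T,\alpha^T$.

In case $(iii)$ we may assume that $\delta\ge1$, so that $d\ge8$. We apply
Lemma~\ref{defects} to $\mu$ and $\mu^T$, taking $\xi$ to be a whole defect. Since
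\[
\min\{|\alpha|+|\gamma|,|\beta|\}\le\min\{|\alpha|,|\beta|\}+\min\{|\gamma|,|\beta|\},
\]
each term of $\Psi$ is $\ll\log(2p_2(\mu))$.

In case $(iv)$ some defect has size greater than $d/24$. If $d\ge8$, then by
\eqref{half} this defect has a minor with size in $(d/24,d/4]$. So
Lemma~\ref{defects}$(a)$ gives $d\ll\log(2p_2(\mu))$, and this is trivial if $d<8$.
Next let $\ka=(\mu^+)^-$, which is a minor of $\mu^-$. It has at most $2d$ parts,
each at least $\max\{1,d/2-1\}\ge d/4$. Parts of $\mu^+$ equal to $1$ occur only
when $d\le2$, so $E(\mu^+)\le2E(\ka)+C$. Proposition~\ref{wide} now gives
\[
E(\mu^+)\ll d+\log P(\mu^-)\ll\log(2p_2(\mu)).
\]
The same argument applies to $\mu^T$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{bounded}]
If $\nu$ or $\mu$ is $(1)$, then $p(\nu,\mu)=1$. Otherwise we must decide when
$\Psi$ is bounded. If $n,m\ge3$, then $\Psi\gg nH(m,n)$ by subadditivity, so $n+m$
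must be bounded. If $m=2$, then $f^\nu=1$ for linear $\nu$, whereas $f^\nu$ tends to
infinity with $n$ for non-linear $\nu$.

Let $n=2$, and first consider a family with $d\to\infty$. Then $\Psi$ is bounded
exactly when $\delta$ is bounded and, with finitely many exceptions,
$\beta=\varnothing$ or $\alpha=\gamma=\varnothing$. If $\mu$ differs from a
rectangle by at most $K$ boxes and $d$ is large in terms of $K$, then that
rectangle is $R$. So these are the first two types in part $(ii)$.

Now consider a family with $d$ bounded. Then $\Psi$ is bounded exactly when
$\min\{\ka_i-\ka_j,\ka_j\}$ is bounded for $\ka\in\{\mu,\mu^T\}$ and $i<j\le2d$.
This holds for all three types in part $(ii)$, and the third type has $d$ bounded.
Conversely, suppose that these minima are at most $K_0$. Each of the first $d$
rows then has length at most $K_0$ or at least $\mu_1-K_0$, and similarly for the
columns. Shorten the rows of the second kind to length $\max\{\mu_1-K_0,0\}$, and
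do the same for the columns. This gives two rectangles inside $\mu$, one with at
most $d$ rows and one with at most $d$ columns. Their union misses at most $2dK_0$
boxes of $\mu$, so $\mu$ is of the third type.
\end{proof}

\begin{thebibliography}{dBPW}

\bibitem[BB]{BB} C.~Bessenrodt and C.~Bowman, \emph{Multiplicity-free Kronecker
products of characters of the symmetric groups}, Adv. Math. \textbf{322} (2017).

\bibitem[BBP]{BBP} C.~Bessenrodt, C.~Bowman and R.~Paget, \emph{The classification
of multiplicity-free plethysms of Schur functions}, Trans. Amer. Math. Soc.
\textbf{375} (2022); arXiv:2001.08763.

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras}, Adv.
Math. \textbf{64} (1987).

\bibitem[Bri]{Bri} M.~Brion, \emph{Stable properties of plethysm: on two
conjectures of Foulkes}, Manuscripta Math. \textbf{80} (1993).

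\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of
Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[dBPW]{dBPW} M.~de Boeck, R.~Paget and M.~Wildon, \emph{Plethysms of
symmetric functions and highest weight representations}, arXiv:1810.03448.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Eigenvalues, invariant factors, highest
weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000).

\bibitem[FZ]{FZ} M.~Fulger and X.~Zhou, \emph{Asymptotic Schur decomposition of
Veronese syzygy functors}, arXiv:1209.4007.

\bibitem[KM]{KM} T.~Kahle and M.~Micha\l ek, \emph{Plethysm and lattice point
counting}, arXiv:1408.5708.

\bibitem[Kup]{Kup} T.~Kuppel, \emph{Asymptotics of plethysm}, arXiv:2509.06424.

\bibitem[LO]{LO} S.~Law and Y.~Okitani, \emph{Some stable plethysms},
arXiv:2212.06964.

\bibitem[LST]{LST} M.~W.~Liebeck, G.~M.~Seitz and D.~M.~Testerman,
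\emph{Multiplicity-free representations of algebraic groups}, arXiv:2101.04476.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Pan]{Pan} G.~Panova, \emph{Complexity and asymptotics of structure
constants}, arXiv:2305.02553.

\bibitem[PP1]{PP1} I.~Pak and G.~Panova, \emph{Upper bounds on Kronecker
coefficients with few rows}, arXiv:2002.10956.

\bibitem[PP2]{PP2} I.~Pak and G.~Panova, \emph{Durfee squares, symmetric partitions
and bounds on Kronecker coefficients}, arXiv:2207.02561.

\bibitem[PPY]{PPY} I.~Pak, G.~Panova and D.~Yeliussizov, \emph{On the largest
Kronecker and Littlewood--Richardson coefficients}, arXiv:1804.04693.

\bibitem[PS]{PS} I.~Pak and D.~Soskin, \emph{On the largest Littlewood--Richardson
coefficient}, arXiv:2608.03281.

\bibitem[PW]{PW} R.~Paget and M.~Wildon, \emph{Two stability theorems on plethysms
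of Schur functions}, arXiv:2505.06104.

\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{Multiplicity-free products of Schur
functions}, Ann. Comb. \textbf{5} (2001).

\bibitem[Sze]{Sze} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem[Tur]{Tur} P.~Turek, \emph{Multiplicity-free induced characters of
symmetric groups}, arXiv:2309.07761.

\end{thebibliography}

\end{document}
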